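\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,times}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {-3.25ex\@plus -1ex \@minus -.2ex}{-0.01mm}{\normalfont\large\bfseries}}
\makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\def\proof{\medskip\noindent{\it Proof --- \ }}
\def\cqfd{\hfill$\Box$\bigskip}
\def\SG{\mathfrak S}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\FF{\mathbb F}
\def\O{\mathcal O}
\def\la{\lambda}
\def\si{\sigma}
\def\z{\zeta}
\def\bi{\mathbf i}
\def\bu{\mathbf u}
\def\bw{\mathbf w}
\def\one{\mathbf 1}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\val}{val}

\title{\bf Monomials in the Fock space and extensions\\
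of simple modules of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
For every prime $p\ge5$ we exhibit two simple modules of a symmetric
group in characteristic $p$ which have a non-split extension, although
the corresponding simple modules of the general linear group have none.
This disproves a conjecture of Doty, Erdmann and Nakano, as well as
Hemmer's row removal conjecture.
\end{abstract}

\section{Introduction}\label{S1}

Leclerc and Miyachi \cite{LM} have computed the canonical bases of the
level $2$ irreducible representations of $U_v(\mathfrak{sl}_\infty)$ by
means of monomials in the Chevalley generators. Their method rests on two
properties of such a monomial. It is bar-invariant, so that it is
controlled by its expansion modulo $v$. It also describes a sequence of
induction functors over any field, so that the information which it
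yields survives reduction to positive characteristic \cite[\S5]{LM}.

Here we apply this method, in the level $1$ Fock space of
$U_v(\widehat{\mathfrak{sl}}_p)$, to a different problem: does every
extension between two simple modules of the symmetric group $\SG_n$ come
from an extension between the corresponding simple modules of the general
linear group?

Let $\FF$ be an algebraically closed field of characteristic $p>2$. The
simple $\FF\SG_n$-modules $D^\la$ are labelled by the $p$-regular
partitions $\la$ of $n$. Let $\la'$ be the conjugate partition and let
$L(\la')$ be the simple $GL_d(\FF)$-module with highest weight $\la'$,
where $d\ge n$. The Schur functor maps $L(\la')$ to
$D^\la\otimes{\rm sgn}$ and induces an injection
\begin{equation}\label{DEN}
\Ext^1_{GL_d}(L(\la'),L(\nu'))\longrightarrow\Ext^1_{\SG_n}(D^\la,D^\nu).
\end{equation}
Doty, Erdmann and Nakano \cite{DEN} conjectured that (\ref{DEN}) is always
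bijective. The quiver of $\FF\SG_n$ would then be a full subquiver of the
quiver of the Schur algebra. By a theorem of Kleshchev and Sheth
\cite{KS}, the map is bijective when $\la$ and $\nu$ have fewer than $p$
rows.

Suppose next that $\la$ and $\nu$ have the same number $h$ of rows, and
let $\la^\circ$, $\nu^\circ$ be obtained by deleting their first columns.
Hemmer \cite{He} proved that for $h<p$ there is an injection
\begin{equation}\label{Hem}
\Ext^1_{\SG_n}(D^\la,D^\nu)\longrightarrow
\Ext^1_{\SG_{n-h}}(D^{\la^\circ},D^{\nu^\circ}),
\end{equation}
and conjectured that there is one for every $h$. (He uses $p$-restricted
labels, for which the operation is the removal of the first row.)

We show that both conjectures fail for every $p\ge5$. Let $a$ be a
positive multiple of $p^2$, put $n=a+2p$, and take
\begin{equation}\label{pair}
\la=(a,\,p,\,2,\,1^{p-2}),\qquad \nu=(a,\,p+1,\,1^{p-1}).
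\end{equation}
These partitions have $h=p+1$ rows. Our main result (Theorems~\ref{big},
\ref{small} and~\ref{gl}) is that
\[
\dim\Ext^1_{\SG_n}(D^\la,D^\nu)=1,
\]
whereas
\[
\Ext^1_{\SG_{n-h}}(D^{\la^\circ},D^{\nu^\circ})=0,\qquad
\Ext^1_{GL_d}(L(\la'),L(\nu'))=0.
\]

Here is the plan. In Section~\ref{S2} we find monomials which annihilate
the simple modules labelled by $\la$ and $\nu$ of the Hecke algebra at a
$p$th root of unity. In Section~\ref{S3} we deduce that these two modules
remain simple modulo $p$. Section~\ref{S4} calculates the two extension
groups for symmetric groups, and Section~\ref{S5} treats the general
linear group. Section~\ref{S6} records the cases which our examples do not
reach.

Either conjecture would have implied the conjecture of Kleshchev and
Martin that $\Ext^1_{\SG_n}(D^\la,D^\la)=0$ for $p>2$, on which see
\cite{GKM,Mo}, and \cite{BDD} for its analogue for Khovanov arc algebras.
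Since $\la\ne\nu$, our examples do not conflict with that conjecture.

\section{Canonical bases and monomials}\label{S2}

\subsection{}
Throughout, $p\ge5$. A partition is identified with its diagram, and the
node $(r,c)$ in row $r$ and column $c$ has residue $c-r\in\Z/p\Z$. A node
of residue $i$ is an $i$-node. One node is above another if its row number
is smaller. We write $\trianglelefteq$ for the dominance order.

The Fock space has a basis $\{s_\si\}$ indexed by all partitions, on which
\[
f_i\,s_\si=\sum_\gamma v^{N(\si,\gamma)}\,s_{\si\cup\gamma}.
\]
The sum is over the addable $i$-nodes $\gamma$ of $\si$, and
$N(\si,\gamma)$ is the number of addable $i$-nodes of $\si$ above $\gamma$
minus the number of removable $i$-nodes of $\si$ above $\gamma$. The
submodule generated by $s_\emptyset$ has a bar involution commuting with
the $f_i$, and a canonical basis of bar-invariant vectors \cite{LLT}
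\[
G(\mu)=\sum_{\si\trianglelefteq\mu}d_{\si\mu}(v)\,s_\si
\qquad(\mu\ \mbox{$p$-regular}).
\]
We have $d_{\mu\mu}(v)=1$, and $d_{\si\mu}(v)\in v\N[v]$ for $\si\ne\mu$
\cite{VV}. The matrix of $f_i$ in this basis has entries in
$\N[v,v^{-1}]$ \cite[14.4.13]{Lu}.

Let $\hat\si$ denote $\si$ with its first row deleted. By \cite{CMT},
\begin{equation}\label{rowv}
d_{\si\mu}(v)=d_{\hat\si\hat\mu}(v)\qquad\mbox{if }\si_1=\mu_1.
\end{equation}

\subsection{}
Let $\z$ be a primitive $p$th root of unity, $\O=\Z_p[\z]$ and
$K=\Q_p(\z)$. Let $H_\O$ and $H_K$ be the Hecke algebras of $\SG_n$ with
parameter $\z$ over these rings. The reduction of $H_\O$ modulo the
maximal ideal of $\O$ is $\FF_p\SG_n$. Both $H_K$ and $\FF_p\SG_n$ are
split, so we pass from $\FF_p$ to $\FF$ without comment.

We denote the Specht and simple modules by $S^\si_\z$, $D^\mu_\z$ for
$H_K$, and by $S^\si$, $D^\mu$ for $\FF\SG_n$. In both settings $E_i$ and
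$F_i$ are the exact biadjoint functors of $i$-restriction and
$i$-induction. Ariki's theorem \cite{Ar} states that
$[S^\si_\z:D^\mu_\z]=d_{\si\mu}(1)$. Thus at $v=1$ the vector $G(\mu)$ is
the character of the projective cover $P^\mu_\z$ of $D^\mu_\z$, and $f_i$
describes $F_i$.

For a sequence of residues $\bi=(i_1,\ldots,i_k)$ put
\[
f_\bi=f_{i_k}\cdots f_{i_1},\qquad F_\bi=F_{i_k}\cdots F_{i_1},\qquad
E_\bi=E_{i_1}\cdots E_{i_k}.
\]
An \emph{$\bi$-path ending at $\rho$} is a chain of partitions
$\si^0\subset\cdots\subset\si^k=\rho$ in which
$\si^j=\si^{j-1}\cup\gamma_j$ for an $i_j$-node $\gamma_j$. Its $j$th step
has degree $N(\si^{j-1},\gamma_j)$, and the degree of the path is the sum
of the degrees of its steps.

\begin{lemma}\label{mono}
Let $\rho$ be $p$-regular. If every $\bi$-path ending at $\rho$ has
strictly positive degree, then $E_\bi D^\rho_\z=0$.
\end{lemma}

\proof
Let $\si$ be a $p$-regular partition of $|\rho|-k$ and write
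$f_\bi G(\si)=\sum_\pi c_\pi(v)G(\pi)$. The $c_\pi(v)$ are bar-invariant
elements of $\N[v,v^{-1}]$. Since the coefficients of $G(\si)$ lie in
$\N[v]$, the hypothesis shows that the coefficient
$\sum_\pi c_\pi(v)d_{\rho\pi}(v)$ of $s_\rho$ in $f_\bi G(\si)$ lies in
$v\N[v]$. There is no cancellation in this sum, so $c_\rho(v)\in v\N[v]$,
and bar-invariance forces $c_\rho(v)=0$. Hence
\[
[E_\bi D^\rho_\z:D^\si_\z]=\dim\Hom(F_\bi P^\si_\z,D^\rho_\z)=c_\rho(1)=0
\]
for every $\si$.
\cqfd

\subsection{}\label{table}
From now on $a$, $n$, $\la$ and $\nu$ are as in (\ref{pair}). Both
partitions are $p$-regular and have $n/p$ nodes of each residue. We list
their removable and addable nodes, with the residues as subscripts.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}
\hline
$\la$ & removable & $(1,a)_{-1},\ (2,p)_{-2},\ (3,2)_{-1},\ (p+1,1)_0$\\
 & addable &
 $(1,a+1)_0,\ (2,p+1)_{-1},\ (3,3)_0,\ (4,2)_{-2},\ (p+2,1)_{-1}$\\
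\hline
$\nu$ & removable & $(1,a)_{-1},\ (2,p+1)_{-1},\ (p+1,1)_0$\\
 & addable & $(1,a+1)_0,\ (2,p+2)_0,\ (3,2)_{-1},\ (p+2,1)_{-1}$\\
\hline
\end{tabular}
\end{center}

\begin{example}{\rm
For $p=5$ and $a=25$ we have $n=35$, $\la=(25,5,2,1^3)$ and
$\nu=(25,6,1^4)$. The residues are
\[
\la:\ \begin{array}{cccccccc}
0&1&2&3&4&0&\cdots&4\\ 4&0&1&2&3\\ 3&4\\ 2\\ 1\\ 0
\end{array}
\qquad
\nu:\ \begin{array}{cccccccc}
0&1&2&3&4&0&\cdots&4\\ 4&0&1&2&3&4\\ 3\\ 2\\ 1\\ 0
\end{array}
\]
Here $\la^\circ=(24,4,1)$ and $\nu^\circ=(24,5)$.
\hfill$\Diamond$}
\end{example}

The partition $(p,1^{p-1})$ is a $p$-core, so $s_{(p,1^{p-1})}$ belongs to
the canonical basis. The vector
\begin{equation}\label{Gnu}
f_0\,s_{(p,1^{p-1})}=s_{\hat\nu}+v\,s_{\hat\la}+v^2\,s_{(p,1^p)}
\end{equation}
is bar-invariant and congruent to $s_{\hat\nu}$ modulo $v$. It is
therefore $G(\hat\nu)$, and (\ref{rowv}) gives
\begin{equation}\label{dv}
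d_{\la\nu}(v)=v.
\end{equation}

\subsection{}
Let $\bu=(0,1,\ldots,p-2)$, and let $\bw$ be the sequence
$(0,1,\ldots,n-1)$ read modulo $p$.

\begin{proposition}\label{kill}
Both $D^\la_\z$ and $D^\nu_\z$ are annihilated by the following functors:
\[
\mbox{\rm(a)}\ E_j\ \ (j\ne-1,-2),\qquad
\mbox{\rm(b)}\ E_\bu,\qquad
\mbox{\rm(c)}\ E_\bu E_0E_{-1},\qquad
\mbox{\rm(d)}\ E_\bw.
\]
\end{proposition}

\proof
We check the hypothesis of Lemma~\ref{mono}. The paths are listed
backwards, by removing nodes from $\la$ or $\nu$.

(a) By \ref{table}, the only node to consider is $(p+1,1)$. In both
partitions this step has degree $2$.

(b) We must remove nodes of residues $p-2,p-3,\ldots,0$, in this order.
For $\nu$ the first removal is impossible. For $\la$, the removable nodes
outside row $2$ have residues $-1$ and $0$, so we are forced to remove
$(2,p),\ldots,(2,3)$. These steps have degree $0$ and lead to
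$(a,2,2,1^{p-2})$. The only removable $0$-node is now $(p+1,1)$. This step
has degree $1$, because of the addable node $(1,a+1)$.

(c) We first remove a $(-1)$-node and then a $0$-node. In every case the
latter is $(p+1,1)$. The possibilities are as follows, the degrees of the
two steps being given in the order of removal.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|c|}
\hline
 & $(-1)$-node & remaining partition & degree\\
\hline
$\la$ & $(1,a)$ & $(a-1,p,2,1^{p-3})$ & $0+1$\\
$\la$ & $(3,2)$ & $(a,p,1^{p-2})$ & $0+1$\\
$\nu$ & $(1,a)$ & $(a-1,p+1,1^{p-2})$ & $0+1$\\
$\nu$ & $(2,p+1)$ & $(a,p,1^{p-2})$ & $-1+1$\\
\hline
\end{tabular}
\end{center}
Thus $E_0E_{-1}D^\la_\z=0$ already. For $\nu$ we go on to remove nodes of
residues $p-2,\ldots,0$. Those of residues $p-2,\ldots,2$ must come from
row $1$ in the third line of the table, and from row $2$ in the fourth. If
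we next removed the $1$-node $(p,1)$, no removable $0$-node would be
available. So the last two nodes come from that same row. In the third
line all these steps have degree $0$. In the fourth line they have degree
$0$, except for the removal of $(2,2)$, which has degree $1$ because of
$(1,a+1)$. There are therefore two paths, each of degree $1$.

(d) We show that there is no path at all. A $\bw$-path is a standard
tableau of shape $\la$ or $\nu$ in which each entry $j$ occupies a node of
residue $j-1$. Let $k$ be the entry in $(2,1)$. Once it is placed, the
addable node of row $1$ has residue $-1$, and $(3,1)$ has residue $-2$.
Since $p\ge5$, the entries $k+1$, $k+2$, $k+3$, of residues $0,1,2$, must
occupy $(2,2)$, $(2,3)$, $(2,4)$.

Let $j$ be the entry in the $1$-node $(p,1)$, so that $k+3<j<n$. The only
$0$-nodes outside row $1$ are $(2,2)$ and $(p+1,1)$, and neither can
contain $j-1$. The only $2$-nodes outside row $1$ are $(2,4)$ and
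$(p-1,1)$, and neither can contain $j+1$. Hence $j-1$ and $j+1$ occupy
adjacent nodes of row $1$. This is absurd, as their residues are $0$
and~$2$.
\cqfd

\section{Reduction modulo $p$}\label{S3}

\subsection{}\label{adj}
Let $\alpha_{\rho\mu}$ be the multiplicity of $D^\mu$ in the reduction of
an $H_\O$-lattice of $D^\rho_\z$. These numbers form the adjustment matrix
(see \cite[Ch.~6]{Ma}). We have $\alpha_{\rho\rho}=1$, and
$\alpha_{\rho\mu}\ne0$ implies that $\mu\trianglerighteq\rho$ and that
$\mu$ and $\rho$ have the same multiset of residues. Moreover
\begin{equation}\label{factor}
[S^\si:D^\mu]=\sum_\pi d_{\si\pi}(1)\,\alpha_{\pi\mu}.
\end{equation}
Bounding the $\alpha_{\rho\mu}$ by induction and restriction is a
classical device, which goes back to James \cite{J3}.

Suppose that $\si$ and $\mu$ have $n/p$ nodes of each residue, that $\mu$
is $p$-regular, and that $\si_1=\mu_1=a$. James's row removal theorem
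\cite{J2} gives $[S^\si:D^\mu]=[S^{\hat\si}:D^{\hat\mu}]$. The partitions
$\hat\si$ and $\hat\mu$ lie in a block of weight $2$ of $\SG_{2p}$. In odd
characteristic the decomposition numbers of such a block coincide with
those of the Hecke algebra over $K$, by Richards's formula \cite{Ri}. In
view of (\ref{rowv}), we obtain under these assumptions
\begin{equation}\label{samerow}
[S^\si:D^\mu]=d_{\si\mu}(1).
\end{equation}

\subsection{}\label{branch}
A removable $i$-node $\gamma$ of $\mu$ is \emph{normal} if one can assign
injectively, to each addable $i$-node $\delta$ above $\gamma$, a removable
$i$-node strictly between $\delta$ and $\gamma$. In particular, $\gamma$
is normal if there is no addable $i$-node above it. We shall use two of
Kleshchev's branching rules \cite[\S11.2]{Kl}, valid for $p$-regular
$\mu$:
\begin{enumerate}
\item $E_iD^\mu\ne0$ if and only if $\mu$ has a normal $i$-node;
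\item if $\gamma$ is a normal $i$-node and $\mu\setminus\gamma$ is
$p$-regular, then $D^{\mu\setminus\gamma}$ is a composition factor of
$E_iD^\mu$.
\end{enumerate}
Applying the second rule $p-1$ times to the first row, we get
\begin{equation}\label{longrow}
E_\bu D^\mu\ne0\qquad
\mbox{if $\mu_1\equiv-1\pmod p$ and $\mu_1-\mu_2\ge p$.}
\end{equation}
We shall also use the fact that Specht modules with two rows are
multiplicity-free \cite[24.15]{J1}.

\begin{lemma}\label{tworow}
The modules $E_\bw D^{(n)}$ and $E_\bw D^{(n-p,p)}$ are nonzero.
\end{lemma}

\proof
The dimension of $E_\bw S^\si$ is the number of $\bw$-paths ending at
$\si$. It is $1$ for $\si=(n)$. For $\si=(n-p,p)$ it is at least $2$: one
may fill the second row with $kp,kp+1,\ldots,kp+p-1$, for $k=2$ or $k=3$.

The composition factors of $S^{(n-p,p)}$ are among the $D^{(n-j,j)}$ with
$0\le j\le p$. For $0<j<p$ the partition $(n-j,j)$ has no normal
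$(-1)$-node, so that $E_\bw D^{(n-j,j)}=0$. Since $D^{(n)}$ occurs at most
once, $E_\bw D^{(n-p,p)}\ne0$.
\cqfd

\subsection{}
The monomials of Proposition~\ref{kill} now determine two rows of the
adjustment matrix.

\begin{theorem}\label{simple}
The modules $D^\la_\z$ and $D^\nu_\z$ remain simple modulo $p$.
\end{theorem}

\proof
Let $\rho\in\{\la,\nu\}$ and suppose that $\alpha_{\rho\mu}\ne0$ for some
$\mu\ne\rho$. On Grothendieck groups the $E_i$ commute with reduction.
Hence $D^\mu$ is annihilated by the functors (a)--(d) of
Proposition~\ref{kill}.

We have $\mu_1\ge a$. By (\ref{factor}),
$[S^\rho:D^\mu]\ge d_{\rho\mu}(1)+\alpha_{\rho\mu}$, so (\ref{samerow})
rules out $\mu_1=a$. Thus $\mu_1>a$ and $\mu_2<2p$, whence
$\mu_1-\mu_2>p$.

The last node of the first row of $\mu$ is normal, so by (a) we have
$\mu_1\equiv0$ or $-1\pmod p$. The second case is excluded by (b) and
(\ref{longrow}). Therefore $\mu_1=n$ or $\mu_1=n-p$. By (d) and
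Lemma~\ref{tworow}, $\mu\ne(n)$. So $\mu_1=n-p$, and the $p$ nodes outside
the first row have distinct residues. This forces $\hat\mu$ to be a hook,
and as $\mu$ is $p$-regular,
\[
\mu=(n-p,\,p-b,\,1^b),\qquad 0\le b\le p-2.
\]

The case $b=0$ is excluded by (d) and Lemma~\ref{tworow}.

If $1\le b\le p-3$, the removable node $(2,p-b)$ has residue
$p-b-2\in\{1,\ldots,p-3\}$. It is normal, because the only addable node
above it has residue $0$. This contradicts (a).

If $b=p-2$, remove from $\mu=(n-p,2,1^{p-2})$ the normal $(-1)$-node in
row $1$. The addable node of row $1$ then has residue $-1$, so the
$0$-node $(2,2)$ has become normal. Hence $D^{(n-p-1,1^{p-1})}$ is a
composition factor of $E_0E_{-1}D^\mu$. By (\ref{longrow}) we get
$E_\bu E_0E_{-1}D^\mu\ne0$, which contradicts (c).
\cqfd

\section{Extensions for symmetric groups}\label{S4}

\subsection{}\label{facts}
Two more known results are needed. First, by the graded form of Ariki's
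theorem \cite{BK} and graded cellularity \cite{HM}, $H_K$ is Morita
equivalent to a basic $\Z$-graded algebra $B$, with primitive idempotents
$e_\rho$ of degree $0$ corresponding to the $D^\rho_\z$, such that
\begin{equation}\label{cartan}
\sum_k\dim(e_\rho B_k\,e_\mu)\,v^k=\sum_\si d_{\si\rho}(v)\,d_{\si\mu}(v).
\end{equation}
Secondly, $F_iS^\si$ has a filtration whose factors are the
$S^{\si\cup\gamma}$, where $\gamma$ runs over the addable $i$-nodes of
$\si$, and the highest node gives the top factor \cite[17.14]{J1}.

\begin{theorem}\label{big}
We have $\dim\Ext^1_{\SG_n}(D^\la,D^\nu)=1$.
\end{theorem}

\proof
By (\ref{cartan}), $B$ has no part of negative degree and $B_0$ is spanned
by the $e_\rho$. So $\rad B=\bigoplus_{k\ge1}B_k$, and $B_1$ embeds in
$\rad B/\rad^2B$. Taking $\si=\la$ in (\ref{cartan}) and using (\ref{dv}),
we see that $e_\la B_1e_\nu$ and $e_\nu B_1e_\la$ are nonzero. Hence there
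is a non-split exact sequence of $H_K$-modules
\[
0\longrightarrow D^\nu_\z\longrightarrow M\longrightarrow D^\la_\z
\longrightarrow0.
\]

We reduce it by the familiar lattice argument of Thompson and Ribet. As
$\O$ is complete, there is an idempotent $e\in H_\O$ such that $H_\O e$
reduces to the projective cover of $D^\la$. We have
$\dim eD^\rho_\z=\alpha_{\rho\la}$, which is $1$ for $\rho=\la$ and $0$
for $\rho=\nu$. A nonzero vector $x\in eM$ thus lies outside $D^\nu_\z$
and generates $M$. The lattice $H_\O x$ is a quotient of $H_\O e$, so its
reduction has simple head $D^\la$. By Theorem~\ref{simple}, this reduction
has exactly two composition factors, $D^\la$ and $D^\nu$. Therefore
$\Ext^1_{\SG_n}(D^\la,D^\nu)\ne0$.

For the upper bound, let $Y=F_{-2}S^{(a,p-1,2,1^{p-2})}$. Its Specht
factors are $S^\la$, at the top, and $S^\si$ with
$\si=(a,p-1,2,2,1^{p-3})$. By (\ref{rowv}), (\ref{Gnu}) and
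(\ref{samerow}), $[Y:D^\nu]=1$. Since $E_{-2}D^\nu=0$, adjunction gives
$\Ext^1(Y,D^\nu)=0$. So $\Ext^1(D^\la,D^\nu)$ is a quotient of
$\Hom(Y',D^\nu)$, where $Y'$ is the kernel of a surjection $Y\to D^\la$.
This space has dimension at most~$1$.
\cqfd

\subsection{}
We now delete the first column. Put $m=n-(p+1)=a+p-1$, so that
\[
\la^\circ=(a-1,\,p-1,\,1),\qquad \nu^\circ=(a-1,\,p)
\]
are partitions of $m$. Write $\one=S^{(m)}$ for the trivial module.

A Specht module has a Jantzen filtration
$S^\si=S^\si(0)\supseteq S^\si(1)\supseteq\cdots$ whose successive
quotients are self-dual. If $\si$ is $p$-regular, then
$S^\si(1)=\rad S^\si$. Let $\si$ have $l$ rows and put
$\beta_i=\si_i+l-i$. The Jantzen--Schaper formula \cite{JM} reads
\begin{equation}\label{JS}
\sum_{k>0}[S^\si(k)]=\sum_{i<j}\ \sum_g
\bigl(\val(\beta_i-g)-\val(\beta_j-g)\bigr)\,
\langle\ldots,\beta_i+\beta_j-g,\ldots,g,\ldots\rangle .
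\end{equation}
Here $\val$ is the $p$-adic valuation, and $g$ runs over the integers
$0\le g<\beta_j$ not in $\{\beta_1,\ldots,\beta_l\}$. The two displayed
entries replace $\beta_i$ and $\beta_j$ in the sequence $\beta$. The
bracket is alternating in its entries, and
$\langle\pi_1+l-1,\ldots,\pi_l\rangle=[S^\pi]$ for a partition $\pi$.
The same formula holds over $K$, with $\val(x)$ replaced by $1$ if $p$
divides $x$ and by $0$ otherwise.

\begin{proposition}\label{uni}
The module $S^{\la^\circ}$ is uniserial. Its composition factors, from the
top, are $D^{\la^\circ}$, $\one$, $D^{\nu^\circ}$, $\one$.
\end{proposition}

\proof
For $\nu^\circ$ we have $\beta=(a,p)$. Only $g=0$ contributes to
(\ref{JS}), and the sum is $(\val(a)-1)[\one]$. This is nonzero because
$p^2$ divides $a$. As $S^{\nu^\circ}$ is multiplicity-free,
\[
[S^{\nu^\circ}]=[D^{\nu^\circ}]+[\one].
\]
For $\la^\circ$ we have $\beta=(a+1,p,1)$. Again only $g=0$ contributes,
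and
\begin{equation}\label{sum}
\sum_{k>0}[S^{\la^\circ}(k)]
=-\langle a+p+1,0,1\rangle+\langle a+1,p+1,0\rangle
=[\one]+[S^{\nu^\circ}].
\end{equation}
Over $K$ the first sum vanishes and the second is unchanged. Thus
$S^{\nu^\circ}_\z$ is simple, and the composition factors of
$S^{\la^\circ}_\z$ are $D^{\la^\circ}_\z$, $S^{\nu^\circ}_\z$ and
$S^{(m)}_\z$. Reducing modulo $p$, we see that $R=\rad S^{\la^\circ}$
contains $D^{\nu^\circ}$ at least once and $\one$ at least twice. By
(\ref{sum}), these are all the composition factors of $R$, and
$S^{\la^\circ}(2)=0$. In particular $R$ is self-dual.

Since $S^{\la^\circ}$ is contained in a transitive permutation module,
$\dim\Hom(\one,R)\le1$. Suppose that $D^{\nu^\circ}$ is a submodule of
$R$. By duality it is also a quotient, and since it occurs only once it is
a direct summand. A complement is isomorphic to $\one\oplus\one$, because
$\Ext^1_{\SG_m}(\one,\one)=\Hom(\SG_m,\FF)=0$. This is a contradiction. So
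the socle of $R$ is $\one$, and by duality its head is $\one$ as well.
\cqfd

\subsection{}
Together with Theorem~\ref{big}, the next result shows that there is no
injection (\ref{Hem}) for the pair (\ref{pair}).

\begin{theorem}\label{small}
We have $\Ext^1_{\SG_m}(D^{\la^\circ},D^{\nu^\circ})=0$.
\end{theorem}

\proof
By Proposition~\ref{uni}, $\Hom(\rad S^{\la^\circ},D^{\nu^\circ})=0$. One
could now conclude by \cite{KS}, but a direct argument is short. It is
enough to show that $\Ext^1(S^{\la^\circ},D^{\nu^\circ})=0$. By
\ref{facts} there is an exact sequence
\[
0\longrightarrow S^{(a-1,p-2,1,1)}\longrightarrow
F_{-3}S^{(a-1,p-2,1)}\longrightarrow S^{\la^\circ}\longrightarrow0.
\]
The left term has simple head $D^{(a-1,p-2,1,1)}$, so it has no nonzero
map to $D^{\nu^\circ}$. Both removable nodes of $\nu^\circ$ have residue
$-2$, so $E_{-3}D^{\nu^\circ}=0$, and $\Ext^1(-,D^{\nu^\circ})$ vanishes
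on the middle term. The long exact sequence gives the claim.
\cqfd

\section{Relation with the general linear group}\label{S5}

\subsection{}
The conjugates of $\la$ and $\nu$ are the $p$-restricted partitions
\[
\la'=(p+1,\,3,\,2^{p-2},\,1^{a-p}),\qquad
\nu'=(p+1,\,2^p,\,1^{a-p-1}).
\]

\begin{theorem}\label{gl}
For $d\ge n$ we have $\Ext^1_{GL_d}(L(\la'),L(\nu'))=0$. Consequently the
map {\rm(\ref{DEN})} is not surjective.
\end{theorem}

\proof
This follows from Theorem~\ref{small}, the injectivity of (\ref{DEN}) and
Hemmer's row removal theorem for Schur algebras \cite{He}. We recall the
argument.

Let $X$ be a non-split extension with head $L(\la')$ and socle $L(\nu')$.
Since $\la'\triangleright\nu'$, it is generated by a highest weight vector
$x$ of weight $\la'$. Let $X^\circ$ be the sum of the weight spaces of $X$
whose weights have first coordinate $p+1$. The negative root operators
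which do not belong to $GL_1\times GL_{d-1}$ lower the first coordinate,
and the others preserve it. So $X^\circ$ is generated by $x$ as a
$GL_{d-1}$-module. The same truncation sends $L(\la')$ and $L(\nu')$ to
the simple modules $L((\la^\circ)')$ and $L((\nu^\circ)')$
\cite[II.2.11]{Ja}, and the weight of $x$ does not occur in the latter.
Hence $X^\circ$ is a non-split extension of these two modules.

Now $X^\circ$ is a module over the Schur algebra $A=S(d-1,m)$, with
$m\le d-1$. The Schur functor is multiplication by an idempotent
$\varepsilon$ with $\varepsilon A\varepsilon\cong\FF\SG_m$
\cite[Ch.~6]{Gr}. By Theorem~\ref{small}, $\varepsilon X^\circ$ splits, so
it has a submodule $Z\cong D^{\la^\circ}\otimes{\rm sgn}$. As
$\varepsilon AZ=Z$, the nonzero submodule $AZ$ of $X^\circ$ does not
contain the simple socle $L((\nu^\circ)')$. This is impossible.
\cqfd

\subsection{}
Proposition~\ref{uni} indicates where the discrepancy comes from. In
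$S^{\la^\circ}$, the factors $D^{\la^\circ}$ and $D^{\nu^\circ}$ are
separated by the trivial module, which is labelled by $(m)$. Restoring the
first column turns this label into $\kappa=(a+p,1^p)$, which is not
$p$-regular. So the simple module $L(\kappa')$, which separates $L(\la')$
from $L(\nu')$ in the Weyl module with highest weight $\la'$, is
annihilated by the Schur functor. The role of the monomials of
Section~\ref{S2} is to ensure that no other simple module takes its place.

\section{Remaining cases}\label{S6}

\subsection{}
The injection (\ref{Hem}) exists for $h\le p-1$ by \cite{He}, and it can
fail to exist for $h=p+1$ by Theorems~\ref{big} and~\ref{small}. Our
examples do not decide the case $h=p$.

\subsection{}
The hypothesis $p\ge5$ is used in an essential way in
Proposition~\ref{kill}~(d), which is what excludes the trivial module in
the proof of Theorem~\ref{simple}. We make no claim for $p=3$, where the
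question of the bijectivity of (\ref{DEN}) is left open.

\end{document}
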